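# Deduplication down to the entropy under insertions, deletions and substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data stream is a concatenation, without delimiters, of independently edited copies of pieces of hidden data. We determine its entropy to first order. We then give one lossless code that attains this entropy without knowing the edit process, the copy lengths or the number of copies. The edit process may be any finite-range rule, including insertions, deletions, substitutions and bounded bursts at arbitrary rates. Encoding takes near-quadratic time in general, and near-linear time when the copies are long enough. We also find the exact limit of dictionary deduplication under random substitutions, over all chunking methods. Finally, we answer a question of Lou and Farnoud: at substitution rate δ, variable-length deduplication loses a factor Θ(log(1/δ)), so it is not order optimal.

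## 1. Background

Logarithms are to base 2, and $h(\delta)$ is the binary entropy function.

In Niesen's model [1] there are $A$ hidden uniformly random strings, the *ancestors*. Their lengths are i.i.d. in $[L/2,2L]$ with mean $L$. The stream $s$ is a concatenation of $B$ *blocks*, each a copy of a uniformly chosen ancestor.

Lou and Farnoud [2] flip each bit of each block with a fixed probability $\delta\in(0,1/2)$. They take $A,B\to\infty$ with $A\le B^{1-k_2}$ and $L=\Theta(B^{k_1})$, for constants $k_1,k_2>0$. We call this the *LF source*. Its entropy is $(1+o(1))h(\delta)BL$ [2, Lemma 2].

The best previous results are as follows.

- **No edits.** Multi-chunk deduplication is within a constant factor of the entropy under mild conditions. Factor $1+o(1)$ is attained when all ancestors have the same known length [1].
- **Constant substitution rate.** Constant factors are attained when all ancestors have the same length and the parameters are known. For unequal lengths, the bound for variable-length deduplication (VLD) gives a factor $O(\log(1/\delta))$ [2].
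- **A constant number of edits per block.** For substitutions or burst insertions, multi-chunk deduplication is within a constant factor under mild conditions [3].

Lou and Farnoud ask whether VLD is order optimal, and how to treat insertions, deletions, edits of longer strings and more general sources. The November 2026 paper [3] records the first question as still open. It also points to the gap between no edits and linearly many.

Related work treats easier access to the data. Ma, Ramchandran and Tse [4] compress one file against a given reference, optimally as the indel rates tend to zero. Trace reconstruction [5, 6] recovers an ancestor from copies that are already separated and known to belong together.

## 2. Model and results

Let $X=(X_i)_{i\in\mathbb Z}$ be i.i.d. on a finite set; this is the hidden data. For $b=1,2,\dots$ let $\xi^b=(\xi_i^b)_{i\in\mathbb Z}$ be i.i.d. noise on a finite set, with the same law for all $b$. All these sequences are independent, and all letters have positive probability.

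A **rule** consists of these two laws, an integer $K\ge1$, and a map $\varphi$ whose values are binary words of length at most $K$. At index $i$, copy $b$ emits the possibly empty word
$$W_i^b=\varphi(X_i,\dots,X_{i+K};\ \xi_i^b,\dots,\xi_{i+K}^b).$$
We assume $\lambda:=\mathbb E|W_i^b|>0$. For an integer interval $I$, let $Y^b(I)$ be the concatenation of the $W_i^b$ over $i\in I$.

Rules include substitutions, insertions, deletions, transpositions, bounded bursts and duplications, and context-dependent edits. They also allow biased or finitely dependent content.

A **layout** is any list of nonempty finite intervals $I_1,\dots,I_B$. Put
$$s=Y^1(I_1)\cdots Y^B(I_B),\qquad N=\sum_b|I_b|,\qquad L=N/B,\qquad c(i)=\#\{b:i\in I_b\}.$$
In Niesen's model any two intervals are equal or far apart. General layouts also allow partial copies, long insertions and deletions, moved passages and arbitrary popularities.

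Let $H_r(t)$ be the joint entropy of $Y^1([0,t)),\dots,Y^r([0,t))$, with $H_0=0$. It is subadditive in $t$, so $h_r=\lim_t H_r(t)/t$ exists.

The **standard rule** has uniform bits $X_i$. Each bit is flipped with probability $\delta_s$, deleted with probability $\delta_d$, preceded by a new uniform bit with probability $\delta_i$, and otherwise copied.

**Theorem 1 (the entropy is universally and efficiently attainable).** Fix any rule and let $N\to\infty$. The following hold uniformly over layouts.

**(a)** If $L\to\infty$, then $H(s)=\sum_i h_{c(i)}+o(N)$.

There is a prefix-free code with two encoders, none of which depends on the rule or the layout. Decoding is deterministic, never errs, and takes time $|s|^{1+o(1)}$.

**(b)** The first encoder is deterministic and takes time $|s|^{2+o(1)}$. Its expected length is $H(s)+o(N)$ whenever $L\ge\log^{19}N$.

**(c)** The second encoder is randomized and takes time $|s|^{1+o(1)}$ on every input. For every rule there is $\rho<1$ such that its expected length is $H(s)+o(N)$ whenever $L\ge B^\rho\log^{19}N$. For the standard rule one may take any
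$$\rho>-\log\Big(1-\frac{\arccos\theta_*}{\pi}\Big),\qquad \theta_*=\frac{(1-\delta_d-2\delta_s)^2}{1-\delta_d+\delta_i},$$
provided $\theta_*>0$.

Arithmetic operations, and Gaussian samples in (c), are counted at unit cost.

Parts (b) and (c) extend to random layouts independent of $X$ and the noise, because $H(s)\ge H(s\mid\text{layout})$. So **on the LF source the ratio of code length to entropy tends to 1**, with unequal lengths and no known parameters. Near-linear time suffices for every $\delta$ if $k_1\ge1$, and for every $k_1$ if $\delta$ is small enough. For example, at $\delta=0.01$ it suffices that $k_1\ge0.14$.

Conventional deduplication cannot do this. An **exact-match scheme** parses $s$ into nonempty chunks by any method, even one that sees the ancestors. The first occurrence of a chunk costs at least its length and enters a dictionary. Each later occurrence costs at least the length of a pointer. The scheme uses one of two pointer formats:

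- indices of $\max\{1,\lceil\log(\text{current dictionary size})\rceil\}$ bits; or
- nonempty words of one prefix code, which may be chosen after seeing $s$.

VLD is the scheme that uses indices and ends each chunk at its first occurrence of $0^M$.

**Theorem 2 (the limit of exact matching).** For the LF source, let $\kappa=\log(BL)/\log(B/A)$.

**(a)** Every exact-match scheme has expected length at least $(\min\{1,\kappa h(\delta)\}-o(1))BL$.

**(b)** For all sufficiently small $\delta$ and every choice of $M=M(B)$,
$$\liminf_{B\to\infty}\frac{\mathbb E[\text{length of VLD}]}{H(s)}\ge\frac{k_1}{17}\log\frac1{h(\delta)}.$$

Since $\kappa\ge1+k_1-o(1)$, no exact-match scheme attains the entropy.

Part (a) is sharp. For equal lengths and $A=B^{1-k_2}$, the adaptive fixed-length scheme of [2] comes arbitrarily close to rate $\kappa h(\delta)$.

Part (b) is sharp in order. For every $c>0$, VLD with a suitable $M$ has rate at most $12e^{-c}(c+1)+16c\,h(\delta)(1+k_1)/k_2+o(1)$ [2, Section V-C]. Taking $c=2\ln(1/h(\delta))$ shows that its best ratio is $\Theta(\log(1/\delta))$.

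The last theorem treats vanishing edit rates, where an $o(N)$ error can exceed the entropy.

**Theorem 3 (sparse edits).** Use the standard rule with total rate $\delta=\delta_s+\delta_d+\delta_i$, where $1/N\le\delta\to0$. Let $\Lambda=|\bigcup_bI_b|$. For every layout,
$$H(s)=(1+o(1))\big(\Lambda+N\delta\log(1/\delta)\big)+O(B\log N).$$
One parameter-free polynomial-time code has expected length $(1+o(1))H(s)+O(B\log N)$. In particular, its ratio to the entropy tends to 1 whenever $L=N^{\Omega(1)}$ and $\delta L\to\infty$.

**Method and credit.** We code each chunk conditionally on several earlier approximate copies. This extends Lempel–Ziv coding [7], and combining several copies is familiar from DNA compression [8]. Our similarity test adapts the block-correlation idea of Holden, Pemantle, Peres and Zhai [5]. The fast search uses locality-sensitive hashing [9] with random hyperplanes [10]. The step that covers every rule is Lemma 5: whenever earlier copies help compression, some pattern count detects them. We also use the standard inequalities of McDiarmid, Bernstein and Harris [11].

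**Scope.** These are asymptotic results. The universal code converges very slowly and is not offered as a practical implementation. The model does not include copies of copies.

## 3. The entropy

In this section $C$ depends only on the rule. Fix $t>K$ and partition $\mathbb Z$ into *cells* of length $t$. Let $c(Q)$ be the number of intervals $I_b$ containing the cell $Q$. Then $\sum_Qc(Q)\le N/t$.

Writing $Y^j$ for $Y^j([0,t))$, put
$$D_j(t)=H_{j+1}(t)-H_j(t)=H(Y^{j+1}\mid Y^1,\dots,Y^j).$$
The copies are i.i.d. given $X$. Hence $D_j$ is nonincreasing in $j$ and is at least $H(Y^1\mid X)$. Also
$$(r+1)D_r\le H_{r+1}(t)\le Ct+(r+1)H(Y^1\mid X).$$
It follows that
$$0\le D_r(t)-D_j(t)\le \frac{Ct}{r+1}\qquad(j\ge r).\tag{1}$$
Define
$$S(t,r)=\sum_Q\ \sum_{j=0}^{c(Q)-1}D_{\min(j,r)}(t).$$

**Lemma 4.** $\displaystyle |H(s)-S(t,r)|\le C\Big(\frac N{r+1}+\frac{N\log t}t+Bt\Big)$.

*Proof.* By (1), $S(t,r)$ is within $CN/(r+1)$ of $S:=\sum_QH_{c(Q)}(t)$.

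The stream is determined by the outputs of the full cells in each block and of at most $2B$ leftover pieces. So $H(s)\le S+CBt$.

Conversely, let $Q^-$ be $Q$ without its last $K$ indices. Outputs over different sets $Q^-$ are independent. The stream and $O(N/t+B)$ lengths, each of $O(\log t)$ bits, determine all $Y^b(Q^-)$ with $Q\subseteq I_b$. Therefore
$$H(s)+C(N/t+B)\log t\ \ge\ \sum_QH_{c(Q)}(t-K)\ \ge\ S-(K^2+1)N/t.$$
The last step holds because $K$ indices emit at most $K^2$ bits. ∎

*Proof of Theorem 1(a).* Let $d_j=h_{j+1}-h_j=\lim_tD_j(t)/t$. By (1), $0\le d_r-d_j\le C/(r+1)$ for $j\ge r$. We have $h_c=\sum_{j<c}d_j$, and at most $2Bt$ pairs $(b,i)$ lie in leftover pieces. Thus
$$\Big|S(t,r)-\sum_ih_{c(i)}\Big|\le\frac{CN}{r+1}+N\max_{j\le r}\Big|\frac{D_j(t)}t-d_j\Big|+CBt.$$
Combine this with Lemma 4 and divide by $N$. Let $L\to\infty$, then $t\to\infty$, then $r\to\infty$. ∎

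## 4. Useful similarity is always detectable

A *detector* is a set $T\subseteq\{0,1\}^d$. Let $\#(y)$ count the positions of $y$ at which a word of $T$ occurs. Then
$$0\le\#(yy')-\#(y)-\#(y')\le d.$$
By Fekete's lemma there is $\alpha\in[0,1]$ with $|\mathbb E\#(Y^b(I))-\alpha\lambda|I||\le d$ for all intervals $I$. Define
$$F^b(I)=\#(Y^b(I))-\alpha|Y^b(I)|.$$
We omit $b$ when it does not matter. This statistic has three properties.

- **Centering:** $|\mathbb EF(I)|\le d$.
- **Near additivity:** $0\le F(I\cup I')-F(I)-F(I')\le d$ for adjacent intervals.
- **Bounded differences:** changing one $X_i$ or $\xi_i$ changes at most $K+1$ consecutive words, so it changes $F(I)$ and $|Y(I)|$ by $O(1)$.

In particular $\operatorname{Var}F(I)=O(|I|)$.

**Lemma 5.** Either $h_r=rh_1$ for all $r$, or some detector satisfies
$$\operatorname{Var}\,\mathbb E[F([0,n))\mid X]=\Omega(n).\tag{2}$$

*Proof.* Suppose $h_r<rh_1$. Choose $\beta$ with $h_r/r<\beta\lambda<h_1$.

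*Step 1: a periodic input with low output entropy.* We have $H(Y([0,t))\mid X)\le H_r(t)/r$. So for large $t$,
$$H(Y([0,t))\mid X)+K^2+1<\beta\,\mathbb E|Y([0,t))|.$$
Put $P=t+K$. By averaging, some value $x$ of $(X_0,\dots,X_{P-1})$ satisfies the same inequality with both sides conditioned on $x$.

Feed the periodic input $xxx\cdots$ to the rule, and let $R_j$ be the output of the indices $[jP,(j+1)P)$. The sequence $(R_j)$ is stationary and 1-dependent. With $\mu=\mathbb E|R_0|$, we have $H(R_0)<\beta\mu$. In particular $\mu>0$.

*Step 2: the detector.* Choose $\gamma>1/\mu$ with $\gamma H(R_0)<\beta$, and put $q=\lceil\gamma d\rceil$. Call a tuple of words $(z_0,\dots,z_q)$ *typical* if
$$|z_1\cdots z_q|\ge d\qquad\text{and}\qquad\prod_j\Pr(R_0=z_j)\ge2^{-\beta d}.$$
There are at most $2^{\beta d}$ typical tuples. By the weak law of large numbers, $(R_0,\dots,R_q)$ is typical with probability tending to 1 as $d\to\infty$.

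Let $T$ consist of the length-$d$ substrings of typical concatenations that start inside $z_0$. Then $|T|\le KP\,2^{\beta d}$, and
$$\mathbb E\#(R_0\cdots R_{n-1})\ge(n-q)(\mu-\epsilon_d),\qquad\text{where }\epsilon_d\to0.\tag{3}$$

*Step 3: $T$ is less frequent under the random input.* Encode $Y=Y([0,n))$ as follows. Send its length. Cut it into $d$-bit words from a fixed offset, and send the two ends raw. Send each word as a flag followed by its index in $T$, or by the word itself if it is not in $T$.

Averaging the expected length over the $d$ offsets, dividing by $n$ and letting $n\to\infty$ gives
$$h_1\le\lambda\Big(\frac{\log|T|+2}{d}+1-\alpha\Big).$$
Since $h_1>\beta\lambda$, the number $1-\alpha$ stays bounded away from zero as $d\to\infty$. Fix $d$ so large that $(1-\alpha)\mu>\epsilon_d$. By (3), the mean of $F([0,nP))$ under the periodic input tends to infinity.

Consequently there are $\ell$ and a value $x^*$ of $(X_0,\dots,X_{\ell+K-1})$, of probability $p^*>0$, with
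$$\mathbb E[F([0,\ell))\mid x^*]\ge3d+2K^2+1.$$

*Step 4: linear variance.* Take $\lfloor n/(\ell+K)\rfloor$ consecutive intervals $J=[a,a+\ell+K)$ in $[0,n)$. For each, split $[0,n)$ at $a-K$, $a$, $a+\ell$ and $a+\ell+K$, omitting any empty parts.

The two outer parts are independent of $X_J$, and each has mean $F$-value at least $-d$. The two parts of length $K$ each have $F\ge-K^2$. Near additivity and centering now give
$$\mathbb E[F([0,n))\mid X_J=x^*]-\mathbb EF([0,n))\ge1.$$
So $\operatorname{Var}\mathbb E[F([0,n))\mid X_J]\ge p^*$.

Mean-zero functions of different $X_J$ are orthogonal. By Bessel's inequality, the variance in (2) is at least $p^*\lfloor n/(\ell+K)\rfloor$. ∎

Call the rule *degenerate* if $h_r=rh_1$ for all $r$. For a nondegenerate rule, fix a detector satisfying (2) and a rational $\theta$ with
$$0<\theta<\theta_*:=\liminf_n\frac{\operatorname{Var}\mathbb E[F([0,n))\mid X]}{\operatorname{Var}F([0,n))}.$$

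For the standard rule with $1-\delta_d-2\delta_s\neq0$, take $T=\{1\}$. Then $2F$ is the number of ones minus the number of zeros. It is a sum of independent terms with conditional mean $\pm(1-\delta_d-2\delta_s)$ and second moment $1-\delta_d+\delta_i$. This gives the value of $\theta_*$ in Theorem 1.

## 5. A similarity test at every scale

Let $g$ be the least power of two that is at least $\log|s|$, and let $k=g^4$. A *scale* is a power of two $w\ge2g^{18}$. For a scale $w$ put
$$n=\frac{w}{2k}\ge g^{14},\qquad\Delta_w=\frac n{g^4}=\frac{w}{2g^8}.$$
A *window* is a length-$w$ substring of $s$ at a given position. It is a *grid window* if that position is a multiple of $\Delta_w$.

Cut a window $y$ into $2k$ parts $y_1,\dots,y_{2k}$ of length $n$. Its *sketch* is
$$v(y)=\big(\#(y_{2j-1})-\#(y_{2j})\big)_{j=1}^k.$$
Prefix sums give any sketch in time $O(k)$. Two windows **match** if their sketches are nonzero and the cosine of the angle between them is at least $\theta$.

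For the analysis we use the following terms.

- A *site* is a pair $(b,i)$ with $i\in I_b$.
- The *origin* of a letter is the site that emitted it.
- A *span* is a sequence of consecutive sites in stream order. It *touches* a set $E$ if it contains a site $(b,i)$ with $i\in E$.
- A window touches $E$ if the span from the origin of its first letter to the origin of its last letter does.

For a site $(b,i)$ and a scale $w$, put $n'=\lfloor n/\lambda\rfloor$ and $A_j=[i+(j-1)n',\,i+jn'-K)$. Define the *ideal sketch*
$$V^b(i,w)=\big(F^b(A_{2j-1})-F^b(A_{2j})\big)_{j=1}^k.$$
Its coordinates are i.i.d. with mean zero. By McDiarmid's inequality they are subgaussian with variance parameter $O(n)$. Let $\sigma^2=\operatorname{Var}F(A_1)$ and $\tau^2=\operatorname{Var}\mathbb E[F(A_1)\mid X]$. Both are $\Theta(n)$.

Assume $L\ge\log^{19}N$. Let $\mathcal G$ be the event that the following hold for every power of two $g\in[\frac12\log N,4\log N]$ and every scale $w\le KN$.

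**(G1)** For every interval $I\subseteq I_b$, both $\big||Y^b(I)|-\lambda|I|\big|$ and $|F^b(I)|$ are at most $g\sqrt{|I|}$.

**(G2)** For all sites $(b,i)$, $\ \big|\|V^b\|^2-2k\sigma^2\big|\le nk/g$. If $(b',i)$ is another site, then $|\langle V^b,V^{b'}\rangle-2k\tau^2|\le nk/g$.

**(G3)** For all sites $(b,i)$, we have $|\langle V^b(i,w),v(y')\rangle|\le g\sqrt n\,\|v(y')\|$ for every length-$w$ substring $y'$ of the output of a span that does not touch $[i-K,i+w/\lambda]$.

Each single condition fails with probability $e^{-\Omega(g^2)}$. For (G1) this is McDiarmid's inequality. For (G2) it is Bernstein's inequality for $k$ independent subexponential terms of scale $O(n)$. For (G3), the output of the fixed span is independent of $V^b$, so we condition on it and use the subgaussian bound.

There are $N^{O(1)}$ conditions, so $\Pr(\mathcal G)=1-o(1)$. By (G1), $|s|\ge\lambda N-g\sqrt{BN}\ge\lambda N/2$. Hence the encoder's value of $g$ is among those covered.

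**Lemma 6.** On $\mathcal G$, for large $N$, the following holds. Let $y$ be a window of scale $w$ whose first letter has origin $(b,i)$, where $[i,i+2w/\lambda]\subseteq I_b$. Let $y'$ be another window of scale $w$.

1. Suppose the first letter of $y'$ has origin $(b',i')$, where $b'\ne b$, $\ 0\le i'-i\le2\Delta_w/\lambda$ and $[i,i+2w/\lambda]\subseteq I_{b'}$. Then $y$ and $y'$ match.
2. Suppose $y'$ does not touch $[i-K,i+w/\lambda]$. Then $|\langle v(y),v(y')\rangle|\le O(1/g)\|v(y)\|\|v(y')\|$. In particular they do not match.

*Proof.* Take $y'$ as in part 1. By (G1), its letter at offset $z$ comes from index $i'+z/\lambda+O(g\sqrt w)$. Both $g\sqrt w$ and $k$ are $O(\Delta_w)$. So, up to $O(1)$ letters at each end, $y'_j$ is the output of an interval whose endpoints are within $O(\Delta_w)$ of those of $A_j$.

Near additivity and (G1) give
$$\#(y'_j)-\alpha n=F^{b'}(A_j)+O(g\sqrt{\Delta_w})=F^{b'}(A_j)+O(\sqrt n/g).$$
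Hence $\|v(y')-V^{b'}(i,w)\|=O(\sqrt{nk}/g)$. The same bound holds for $\|v(y)-V^b(i,w)\|$.

By (G2), the ideal sketches have norm $\Theta(\sqrt{nk})$ and cosine $\tau^2/\sigma^2+O(1/g)$. Since $\theta<\theta_*$, this proves part 1. Part 2 follows from (G3), because $g\sqrt n=\sqrt{nk}/g$. ∎

## 6. The universal code

### 6.1 Format

A *configuration* consists of a detector $T\subseteq\{0,1\}^d$, a rational threshold $\theta$, integers $r\ge0$ and $u\ge1$, and a codebook. For each tuple $z$ of at most $r$ words of length at most $u$, the codebook gives a prefix code $\mathcal C_z$ on all words of length at most $u$.

The header gives $|s|$, a configuration and a scale $m$. The stream is cut into chunks of length $m$, the last possibly shorter. A flag says whether a chunk is sent raw or coded.

A coded chunk begins with a number $j\le r$ and the positions of $j$ *heads* in the previously decoded text. Then come *phrases*, until the chunk is complete. Each phrase consists of:

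1. $j$ lengths in $[0,u]$, using $\lceil\log(u+1)\rceil$ bits each. The heads advance by these lengths and read words $z=(z_1,\dots,z_j)$.
2. The next piece of the chunk, coded by $\mathcal C_z$.

### 6.2 Encoder

Fix a self-delimiting encoding of configurations with $d$, $r$ and $u$ in unary. The encoder tries every configuration of at most $\log g$ bits and every scale $m\le|s|$. It also tries sending all of $s$ raw, and it outputs the shortest result.

For a full chunk starting at position $p$, it performs four steps.

**Step 1: list candidates.** The deterministic encoder lists all scale-$m$ grid windows that start at or before $p-5m$.

The randomized encoder builds $m$ independent hash tables, once for all chunks. Each table hashes the scale-$m$ grid windows with nonzero sketches. The hash is the vector of signs of the inner products with $e=\lceil\log(|s|/m)\rceil$ Gaussian vectors. The encoder looks up the chunk's own sketch in each table. Among the entries of these $m$ buckets that start at or before $p-5m$, it lists the latest $mg^9$, counted with multiplicity.

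**Step 2: choose references.** Set $p_0=p$. For $a=1,\dots,r$, let $p_a$ be the latest candidate position at or before $p_{a-1}-5m$ whose window matches the chunk. Stop if there is none.

**Step 3: align.** For each reference $a$ and each position $x$ in the chunk, start with the estimate $p_a+x-p$. Then, for $w=m,m/2,\dots,2g^{18}$, examine the scale-$w$ grid windows that start within $5w$ of the estimate. If one matches the scale-$w$ window at $x$, move the estimate to the start of the first such window. Call the final estimate $\hat y_a(x)$.

**Step 4: parse.** Find the cheapest coding such that, whenever a phrase starts at position $x$, each head $a$ is within $g^{19}$ of $\hat y_a(x)$. This is a shortest-path problem on the states $(x,y_1,\dots,y_j)$. Send the chunk raw if that is cheaper, or if there is no such coding.

**Running time.** There are $O(g^2)$ choices of configuration and scale. For each:

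- Step 3 takes $g^{O(1)}$ time per letter.
- Step 4 has at most $(2g^{19}+1)^r$ states per letter and $(u+1)^{r+1}$ edges per state. Since $r,u\le\log g$, it takes time $|s|\,2^{O(\log^2g)}=|s|^{1+o(1)}$.
- The deterministic Steps 1 and 2 take time $|s|^2g^{O(1)}$.
- The hash tables hold $O(g^8|s|)$ entries in total. With buckets sorted by position, each chunk's list is built and tested in time $mg^{O(1)}$.

This proves the time bounds of Theorem 1.

### 6.3 Expected length

Fix constants $r$ and $t>K$, taking $r=0$ for a degenerate rule. When $r=0$ no matching is needed, and we use only (G1).

Take $T$ and $\theta$ from Section 4, and put $u=Kt$. Let $P(y\mid z)$ be the law of one cell's output, given that $j$ other copies of that cell are $z$. Define it arbitrarily for impossible $z$. Let $\mathcal C_z$ be a Shannon code for the average of $P(\cdot\mid z)$ and the uniform law on words of length at most $u$. Its lengths are at most $2-\log P(y\mid z)$.

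This fixed configuration is tried for all large $|s|$. Let $m$ be the largest power of two not exceeding $L/\sqrt{\log N}$; it is a scale for large $N$. We bound the cost of this choice on $\mathcal G$. Until (4), constants may depend on the configuration.

**Almost all chunks are regular.** Suppose a full chunk starts at position $p$, with origin $(b,i)$. Let $U$ be the integer interval $[i-30m/\lambda,\,i+30m/\lambda]$. Among the earlier blocks whose intervals meet $U$, let $b_1>\dots>b_j$ be the latest $r$, or all of them if there are fewer. Put $b_0=b$. Call the chunk *regular* if all of $I_{b_0},\dots,I_{b_j}$ contain $U$.

For an irregular chunk, some $I_{b'}$ has an endpoint $f\in U$, and one of two cases holds:

- $b'=b$; or
- $U\subseteq I_b$ and $b'\in\{b_1,\dots,b_j\}$.

In the second case, $b$ is among the first $r$ blocks after $b'$ whose intervals contain $f$. So each of the $2B$ endpoints affects at most $r+1$ blocks, and $O(1)$ chunks in each. The irregular chunks and the final partial chunk therefore cost $O(Bm)=o(N)$ bits.

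**The right references are found.** Fix a regular chunk. For a position $x$ in it with origin $(b,i_x)$, let $\pi_a(x)$ be the position in $s$ at which the output of site $(b_a,i_x)$ begins. By (G1):

- $\pi_a(x)=\pi_a(p)+x-p+o(m)$;
- block $b_a$ extends at least $29m$ letters on each side of $\pi_a(p)$.

Lemma 6 and (G1) give two facts at each scale $w\le m$.

**(P)** For $a\ge1$, the first grid window starting at or after $\pi_a(x)$ matches the window at $x$.

**(N)** A window that matches the window at $x$ touches $[i_x-K,i_x+w/\lambda]\subseteq U$. A window that touches this set through block $b_a$ starts within $2w$ of $\pi_a(x)$.

Call the window in (P), for $x=p$ and $w=m$, the *sure window* of $b_a$. Say that Step 1 *succeeds* if it lists all $j$ sure windows. The deterministic version always succeeds.

Assume success. We show by induction that $|p_a-\pi_a(p)|\le2m$; this is clear for $a=0$. The sure window of $b_a$ starts before $p_{a-1}-5m$. So $p_a$ exists and is no earlier than that window. By (N), $p_a$ is within $2m$ of $\pi_{a'}(p)$ for some $a'\le a$. If $a'<a$, then $p_a\ge p_{a-1}-4m$, which Step 2 forbids. So $a'=a$. The same argument shows that no further reference is found when $j<r$.

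**Hashing succeeds.** Put $\rho=-\log(1-\arccos(\theta)/\pi)<1$, and assume $L\ge B^\rho\log^{19}N$.

A Gaussian hyperplane separates two vectors at angle $\vartheta$ with probability $\vartheta/\pi$. Since $2^e=O(B\sqrt{\log N})$, a sure window misses all $m$ buckets with probability at most $\exp(-m2^{-\rho e})=o(1)$.

It remains to show that the list is not cut off too soon. Count the entries that start at or after the sure window of $b_j$ and at or before $p-5m$.

- By (N), only $O(g^8)$ grid windows in this range touch $[i-K,i+m/\lambda]$. Each contributes at most $m$ entries.
- There are $O(g^8|s|/m)$ other grid windows. By Lemma 6(2) and $e\le g$, each shares the chunk's bucket in a given table with probability at most $(\frac12+O(1/g))^e=O(m/|s|)$.

The expected count is $O(mg^8)$, so it exceeds $mg^9$ with probability $O(1/g)$. Thus Step 1 fails with probability $o(1)$, uniformly over regular chunks. Failed chunks cost $o(N)$ bits in expectation.

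**The alignment is accurate.** Before scale $w$ is processed in Step 3, the estimate is within $4w$ of $\pi_a(x)$. This holds for $w=m$. If it holds at $w$, then (P) supplies a match. All examined windows lie inside block $b_a$, so by (N) the new error is at most $2w=4(w/2)$. Hence
$$|\hat y_a(x)-\pi_a(x)|\le4g^{18}.$$

**A cheap parse is available.** Consider the cells strictly between the two cells that emit the chunk's first and last letters. Use one phrase for each such cell $Q$, coding $Y^b(Q)$ given $Y^{b_1}(Q),\dots,Y^{b_j}(Q)$. Code the two end pieces by phrases that do not move the heads; these cost $O(1)$ bits.

By (G1), at most $O(g^2)$ consecutive sites of a block emit nothing. So at the start of each phrase, head $a$ is within $O(g^2)$ of $\pi_a(x)$. Step 4 therefore considers this parse.

By regularity, $b_1,\dots,b_j$ are exactly the latest earlier blocks whose intervals contain $Q$, up to $r$ of them. This list depends only on $b$, $Q$ and the layout. So we may define the cost of this phrase for *every* pair $(b,Q)$ with $Q\subseteq I_b$, whether or not $\mathcal G$ holds. That cost is nonnegative, and its unconditional mean is at most
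$$D_j(t)+2+r\lceil\log(Kt+1)\rceil.$$

Each pair $(b,Q)$ is used by at most one chunk. Flags, head positions and end pieces cost $O(g)$ bits per chunk, which is $o(N)$ in total. Off $\mathcal G$, the raw option costs $O(N)$. Altogether,
$$\mathbb E[\text{length}]\le S(t,r)+\frac Nt\big(2+r\lceil\log(Kt+1)\rceil\big)+o(N).\tag{4}$$

For a nondegenerate rule, apply Lemma 4 and take first $r$ and then $t$ large. For a degenerate rule, $S(t,0)\le NH_1(t)/t$ and $H(s)=Nh_1+o(N)$, so take $t$ large.

In both cases the expected length is at most $H(s)+\epsilon N$ for every $\epsilon>0$ and all large $N$. No prefix-free code does better than $H(s)$. Letting $\theta$ approach $\theta_*$ gives the stated range of $\rho$. This proves Theorem 1. ∎

## 7. The limit of exact matching

In this section $N=BL=\mathbb E|s|$ and $h=h(\delta)$. Put
$$a=\log(AL),\qquad R=\min\{1,\kappa h\},\qquad\psi(n)=\min\{n,\ a+hn\},\qquad n_*=\frac{\log N}R.$$
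Then $\psi(n_*)=\log N$, the slope of $\psi$ is at least $h$, and $\psi(n)/n$ is nonincreasing.

Fix $\eta\in(0,1/2)$ and a large constant $t$. Put
$$\epsilon=h\eta/4,\qquad n_1=\lceil(1+\eta)n_*\rceil,\qquad n_2=n_1+t.$$

### 7.1 How often substrings recur

Let $n\le n_2$. Call a length-$n$ window of $s$ *typical* if it lies inside a block, at distance at least $n$ from both ends, and its noise pattern has probability at most $2^{-n(h-\epsilon)}$. By the Chernoff bound, the expected number of atypical windows is $O(N2^{-cn}+Bn)$, for some constant $c\in(0,\epsilon]$.

A typical window can recur in two ways.

- Another block may have the same ancestor and the same noise at the same offsets. The expected number of these is at most $(B/A)2^{-n(h-\epsilon)}$.
- Any other window equals it with probability $2^{-n}$. For a window inside a block, equality imposes $n$ independent linear equations on the ancestors' bits. A window crossing a block boundary uses none of the ancestral bits of the typical window.

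There are at most $2N$ windows, and $B/A=N2^{-a}$. So, conditionally on being typical, a window has at most
$$3N2^{-\psi(n)+\epsilon n}\tag{5}$$
other occurrences in expectation. This has two consequences.

**Long repeats are negligible.** We have $\psi(n_1)\ge\log N+2\epsilon n_1$. By (5), the expected number of repeated length-$n_1$ windows is $N^{1-\Omega(1)}$. Hence
$$\text{repeated chunks of length at least }n_1\text{ have expected total length }o(N).\tag{6}$$

**Short substrings are not too frequent.** Call a length-$n$ window *light* if its content occurs at most $2N2^{-\psi(n)+2\eta n}$ times in $s$. For $n\le n_2$ and large $N$, we have $\psi(n)\le\log N+2\eta n$, so this threshold is at least 2. By (5) and Markov's inequality, the expected number of windows that are not light is $O(N2^{-cn}+Bn)$.

### 7.2 Proof of Theorem 2(a)

Group consecutive chunks into *segments*, closing a segment as soon as its length reaches $t$. Ignore a final remainder shorter than $t$. Assign each segment to the first of the following classes that applies.

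1. *Its last chunk is new and has length at least $t/\eta$.* A segment of length $n$ then costs at least $(1-\eta)n$.
2. *Its last chunk is a repeat of length at least $n_1$.* By (6), these segments have expected total length $o(N)$.
3. *It contains a new chunk.* That chunk is shorter than $t/\eta$, so there are $O(1)$ such segments. Each has length at most $n_2$.
4. *It consists of repeats.* Its length $n$ lies in $[t,n_2]$.

Call a class 4 segment *cheap* if its pointers take at most $\psi(n)-3\eta n$ bits. The dictionary does not change during such a segment. Given the final dictionary and pointer code, its content is determined by its pointer bits and, in the index format, by the pointer width. So at most $2n\,2^{\psi(n)-3\eta n}$ strings of length $n$ occur as cheap segments.

Hence at most $4nN2^{-\eta n}$ cheap segments of length $n$ are light. The expected total length of cheap segments is at most
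$$\sum_{n=t}^{n_2}n\Big(4nN2^{-\eta n}+O(N2^{-cn}+Bn)\Big)\le\eta N+o(N),$$
provided $t$ is large enough.

Let $\Psi(n)=\psi(n)$ for $n\le n_2$, and $\Psi(n)=n$ otherwise. We have shown that
$$\mathbb E[\text{length}]\ge\mathbb E\sum_{\text{segments }z}\Psi(|z|)-O(\eta)N-o(N).\tag{7}$$
For large $N$ we have $\Psi(n)/n\ge(\log N)/n_2\ge R/(1+2\eta)$. Letting $\eta\to0$ proves (a). ∎

### 7.3 Proof of Theorem 2(b)

Take $\delta$ so small that $\kappa h<1$ for all large $B$. Then
$$a/n_*=(\kappa-1)h\ge(k_1-o(1))h.$$
Put $x=n_*/2^M$ and $x_0=\frac18\log(1/h)$. Each block by itself is a uniformly random string. In both cases below we discard the $o(N)$ positions near block boundaries.

*Case $x\le x_0$: many chunks are too long to repeat.* Let $\ell=\lceil2n_*\rceil$ and $M'=\min(M,\ell)$. If no occurrence of $0^{M'}$ ends in $[p,p+\ell)$, then position $p$ lies in a chunk of length at least $\ell\ge n_1$. By Harris's inequality, this has probability at least
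$$(1-2^{-M'})^\ell\ge4^{-\ell/2^{M'}}\ge4^{-2x_0}-o(1)=\sqrt h-o(1).$$
By (6), all but $o(N)$ of these positions are in new chunks. So the expected length is at least $(\sqrt h-o(1))N$.

*Case $x>x_0$: there are too many chunks.* Here $M=O(\log\log N)$. Let $a'=\lfloor a\rfloor$. Since $\Psi(n)\ge\min(n,a')$, the sum in (7) is at least the number of positions $p$ whose segment ends in $[p,p+a')$.

An occurrence of $10^M$ always ends a chunk. So $p$ is counted whenever $10^M$ occurs within $[p+t,p+a')$. The number $Z$ of such occurrences has mean
$$\nu=\frac{a'-t-M}{2^{M+1}}\ge(1-o(1))\nu_0,\qquad\nu_0=\frac{k_1}{16}\,h\log\frac1h.$$
Occurrences cannot overlap, so $\mathbb EZ^2\le\nu+\nu^2$ and $\Pr(Z>0)\ge\nu/(1+\nu)$. Letting $\eta\to0$ in (7), the expected length is at least $(\nu_0/(1+\nu_0)-o(1))N$.

For small $\delta$, both $\sqrt h$ and $\nu_0/(1+\nu_0)$ exceed $\frac{k_1}{17}h\log(1/h)$. Divide by $H(s)=(1+o(1))hN$. ∎

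## 8. Sparse edits: proof of Theorem 3

Return to the notation of Section 2. Put $t=\lceil1/(\delta\sqrt{\log(1/\delta)})\rceil$. Then
$$\delta t\to0,\qquad\log t\sim\log(1/\delta),\qquad1/t=o(\delta\log(1/\delta)).$$

The *references* of a site $(b,i)$ are the latest earlier blocks whose intervals contain $i$, up to two of them. Within a block, this list changes only at an endpoint $f$ of some reference $b'$. In that case $b$ is one of the first two blocks after $b'$ that contain $f$.

So the blocks split into $O(B)$ *stretches* on which the list is constant. Exactly $\Lambda$ sites have no reference, and at most $\Lambda$ have one.

**Lower bound.** The $\Lambda$ hidden bits in use are determined by $s$, the positions in $s$ of the stretches without references, and the edits in those stretches, including the values of deleted bits. Hence
$$I(X;s)\ge(1-o(1))\Lambda-O(B\log N).$$

Next cut the blocks into at least $N/t-B$ full pieces of $t$ sites, plus remainders. Condition on $X$ and on every piece's edit count and output length. The pieces' outputs are then independent and determined by $s$.

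A full piece has exactly one edit with probability $(1-o(1))\delta t$. The site of that edit is uniform. Given $X$, the output determines it to within one run of equal bits and one adjacent site. The longest run in $t$ uniform bits has mean length $O(\log t)$. So such a piece has average conditional entropy at least $\log t-O(\log\log t)$. Therefore
$$H(s\mid X)\ge(1-o(1))N\delta\log(1/\delta)-O(B\log N).$$
Adding the two bounds gives the lower bound on $H(s)$.

**The code.** After a header giving $|s|$ and $t$, allow three commands:

1. Append a literal string, preceded by its length.
2. Place two heads in the decoded text.
3. Advance the heads by two lengths at most $2t$, coded as differences from $t$ in an Elias code. Select one of the two words read. Edit it into a word of length at most $2t$, using $\log t+O(1)$ bits per edit, and append the result.

For each $t\le|s|$, a cheapest command sequence is a shortest path on triples of positions. The edge costs come from edit distances. So the encoder can try every such $t$ in polynomial time. Our value of $t$ is $o(N)$, so it is tried except with probability $2^{-\Omega(N)}$. In that exceptional case a single literal suffices.

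**Upper bound.** Send the stretches without references as literals. This costs at most $(1+\delta)\Lambda+O(B\log N)$ bits in expectation.

In every other stretch, place the heads on the references, using the same one twice if necessary. Use one command of type 3 for each piece of $t$ sites, and one for the remainder. Suppose the target has $e_0$ edits in a piece and the references have $e_1$ and $e_2$. Selecting the reference with fewer edits costs at most
$$O(1+e_0+e_1+e_2)+\big(e_0+\min(e_1,e_2)\big)\log t$$
bits, apart from $O(\log N)$ bits per stretch.

With one reference, this is $o(1)$ per site in expectation, hence $o(\Lambda)$ in total. With two references, a piece of $t'\le t$ sites has
$$\mathbb E\min(e_1,e_2)\le\mathbb E[e_1e_2]=(\delta t')^2=o(\delta t').$$
These stretches therefore cost at most $(1+o(1))N\delta\log t+O(N/t)+O(B\log N)$.

The total is at most $(1+o(1))(\Lambda+N\delta\log(1/\delta))+O(B\log N)$. This matches the lower bound and proves both estimates.

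Finally, suppose $L=N^{\Omega(1)}$ and $\delta L\to\infty$. Considering $\delta\le L^{-1/2}$ and $\delta>L^{-1/2}$ separately shows that $\delta L\log(1/\delta)/\log N\to\infty$. So the term $O(B\log N)$ is negligible. ∎
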